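\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ph}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}

\title[A short proof of Ueda's theorem]{A short proof of Ueda's structure
theorem for free product von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ueda proved that a free product of two nontrivial von Neumann algebras, not
both two-dimensional, is the direct sum of an explicit finite-dimensional
algebra and a full factor, and he determined the type of this factor. We give
a short proof of the whole theorem, for arbitrary faithful normal states and
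without separability assumptions. One Hilbert space argument yields
factoriality, fullness and the $T$-invariant together. It needs no change of
state and no induction on matrix summands.
\end{abstract}

\maketitle

\section{Introduction}

Let $M_1,M_2$ be von Neumann algebras with faithful normal states
$\ph_1,\ph_2$, and let $(M,\ph)=(M_1,\ph_1)*(M_2,\ph_2)$. Throughout we assume
\[
 M_1\ne\C,\qquad M_2\ne\C,\qquad \dim M_1+\dim M_2\ge5 .
\]
A \emph{block} of $M_i$ is a direct summand that is a type I factor. Thus
$M_i$ is the direct sum of its blocks and a diffuse algebra $M_iz_i$, where
$z_i$ is a central projection, possibly zero. In each block we fix matrix units
$(e_{jk})$ with $\ph(e_{jk})=\delta_{jk}\lambda_j$. We fix a free ultrafilter
$\omega$ on $\mathbb N$, and write $A^\omega$ for the Ocneanu ultrapower of $A$
and $A_\omega\subset A'\cap A^\omega$ for its asymptotic centralizer.

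\begin{theorem}[Ueda {\cite[Theorem 4.1]{U}}]\label{main}
There is a decomposition $M=M_d\oplus M_c$, with $M_c\neq0$, such that:
\begin{enumerate}
\item $M_c'\cap M_c^\omega=\C$. In particular, $M_c$ is a factor and
$(M_c)_\omega=\C$.
\item $M_c$ is of type $\mathrm{II}_1$ or $\mathrm{III}_\lambda$ with
$\lambda\ne0$, and
\[
 T(M_c)=\{t\in\R:\sigma_t^{\ph_1}=\id\text{ and }\sigma_t^{\ph_2}=\id\}.
\]
\item $M_d$ is finite-dimensional. It is zero if neither $M_i$ has a
one-dimensional block. Otherwise, among the one-dimensional blocks of $M_1$
and $M_2$ choose one, $\C p$, with $\ph(p)$ maximal, and number the algebras so
that $p\in M_1$. For each block $Q$ of $M_2$, with matrix units $e_{jk}$ and
weights $\lambda_j$, put
\[
 \gamma_Q=1-(1-\ph(p))\sum_s\frac1{\lambda_s}\in[-\infty,1).
\]
Then $M_d\cong\bigoplus_{\gamma_Q>0}Q$. For any fixed index $l$, the copy of
$Q$ has matrix units
\[
 f_{jk}=e_{jl}\Big(\bigwedge_s e_{ls}(p\wedge e_{ss})e_{sl}\Big)e_{lk},
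 \qquad\text{and}\qquad \ph(f_{jk})=\delta_{jk}\lambda_j\gamma_Q .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The arXiv text of \cite{U} asks that $p$ be the unique projection of largest
weight among the units of \emph{all} blocks. In that case its formulas
(4.1)--(4.4) are those above. Its clause ``otherwise $M_d=0$'' must be read as
in (3): only one-dimensional blocks compete, and ties are allowed. For example,
$\C^2$ with weights $(0.9,0.1)$ and the tracial $2\times2$ matrices give
$M_d\ne0$, as do two copies of $\C^3$ with weights $(0.8,0.1,0.1)$.
\end{remark}

\subsection*{Previous work}
Partial results are due to Dykema \cite{D93,D94,D97} and Barnett \cite{B}. To
my knowledge, Ueda's is the only earlier proof of the full theorem. He first
treats diffuse $M_1$. For this he changes to a state with diffuse centralizer,
using the Connes--St{\o}rmer and Haagerup--St{\o}rmer theorems (see \cite{HS}),
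and adapts Popa's asymptotic orthogonality argument \cite{P} to the new state.
The general case is then built up using Dykema's compression lemma, an
induction for abelian algebras, an induction on matrix blocks with two
substantial subcases, and further reductions for infinite centers and for
algebras with both atomic and diffuse parts.

Houdayer and Isono \cite{HI} extended the diffuse case to amalgamated free
products by deformation/rigidity. Charlesworth and Jekel \cite{CJ} determined
the atomic part without induction on blocks, even for graph products, but do
not treat the diffuse part. Closest to this note is the work of Garcia Guinto,
Giritlioglu, Kumar R., Lee and Nelson \cite{G} on irreducible subalgebras. They
reduce casework by amalgamating over finite-dimensional abelian algebras and
using the diffuseness produced by free projections, and the same device is used
below. Their analysis retains the change of state, and their argument relies on
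Theorem~\ref{main}.

\subsection*{What is new}
The contribution is the proof. We consider \emph{test projections}: the units
of the diffuse parts of $M_1$, of $M_2$, and of the algebras generated by two
projections taken from the two centralizers. Proposition~\ref{key} shows that
every central sequence, even one twisted by a modular automorphism, is
asymptotically scalar on every test projection. Its main point is that the
relevant asymptotic quadratic form is given by an element \emph{of the
subalgebra itself}, and so can be tested against arbitrarily small projections.
This replaces diffuse centralizers, Haar unitaries, Connes cocycles and
analytic approximation. All test projections have the same central support,
which is the unit of $M_c$. On its complement the diagonal matrix units of
$M_1$ commute with those of $M_2$, and this identifies $M_d$. The compression
lemma, both inductions and the subsequent reductions all disappear.

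Sorting words by their first letter goes back to Murray--von Neumann and to
\cite{P}. The freeness of corners used in the final computation of weights is
an idea from \cite[Proposition 3.2]{D93} and \cite{U}; we include its proof.

\section{Standard facts}

Let $M$ act on $H=L^2(M,\ph)$, with cyclic vector $\Om$, modular conjugation
$J$ and modular group $\sigma$. Write $p^\perp=1-p$, $r_+=\max(r,0)$,
$a^\circ=a-\ph(a)$ and $M_i^\circ=\ker\ph_i$. Limits of sequences are taken
along $\omega$, and limits of operators are strong. A bounded sequence $(y_n)$
in $M$ tends to $0$ as soon as $y_n\Om\to0$. We use the following four facts.

\smallskip\noindent
\textbf{(F1) Free products} \cite{VDN,B,D94}.
A \emph{reduced word} of \emph{pattern} $(i_1,\dots,i_n)$ is a product
$a_1\cdots a_n$ with $n\ge1$, $a_r\in M_{i_r}^\circ$ and $i_r\ne i_{r+1}$. The
reduced words and $1$ span a $\sigma$-weakly dense $*$-subalgebra of $M$. With
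$H_i^\circ=\ol{M_i^\circ\Om}$ we have
\[
 H=\C\Om\oplus\bigoplus_{\text{patterns}}
 H_{i_1}^\circ\otimes\dots\otimes H_{i_n}^\circ,
 \qquad a_1\cdots a_n\Om=a_1\Om\otimes\dots\otimes a_n\Om .
\]
Moreover $\sigma_t|_{M_i}=\sigma_t^{\ph_i}$. In particular, $\sigma$ fixes
$z_1$, $z_2$ and all diagonal matrix units.

\smallskip\noindent
\textbf{(F2) Modular theory} \cite[Theorem IX.4.2 and its proof]{T}.
A globally $\sigma$-invariant von Neumann subalgebra $A\subset M$ has a
faithful normal $\ph$-preserving conditional expectation $E_A$, and $E_A(x)\Om$
is the orthogonal projection of $x\Om$ onto $H_A=\ol{A\Om}$. The restriction of
$J$ to $H_A$ is the modular conjugation of $A$. Hence $JAJ\Om$ is dense in
$H_A$, and $A$ is the commutant of $JAJ$ on $H_A$. A $\sigma$-fixed projection
$z$ satisfies $JzJ\Om=z\Om$.

\smallskip\noindent
\textbf{(F3) Two free projections} \cite[Example 3.6.7]{VDN},
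\cite[Theorem 1.1]{D93}.
If projections $p,q$ are free for a faithful normal state $\psi$, then
\[
 \psi(p\wedge q)=(\psi(p)+\psi(q)-1)_+ .
\]
If moreover $p,q\notin\{0,1\}$, then
\[
 z(p,q)=1-p\wedge q-p\wedge q^\perp-p^\perp\wedge q-p^\perp\wedge q^\perp
\]
is a nonzero central projection of $W^*(p,q)$. The corresponding summand is the
algebra of $2\times2$ matrices over $L^\infty[0,1]$, and the projections
$qz(p,q)$ and $q^\perp z(p,q)$ are equivalent in it.

\smallskip\noindent
\textbf{(F4) Types.}
For a $\sigma$-finite factor $A$, the group $T(A)$ consists of those $t$ for
which the modular automorphism of a faithful normal state is inner. It equals
$\R$ if $A$ is semifinite. If $A$ is of type $\mathrm{III}_0$, then
$A'\cap A^\omega\ne\C$ (\cite[Theorem 2.12]{C}; see also
\cite[Theorem 6.18]{AH}).

\section{The key proposition}

A \emph{test projection} is a projection $z$ of one of the following two kinds.
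Each comes with an algebra $N$.
\begin{itemize}
\item[(I)] $z=z_i\ne0$, and $N=M_i$.
\item[(II)] $z=z(p,q)$ and $N=W^*(p,q)$, where $p\in M_1$ and $q\in M_2$ are
$\sigma$-fixed projections different from $0$ and $1$.
\end{itemize}
In both cases $N$ is $\sigma$-invariant, $z$ is a nonzero $\sigma$-fixed
central projection of $N$, and $Nz$ is diffuse. Test projections exist: if
$z_1=z_2=0$, take diagonal matrix units for $p$ and $q$.

\begin{proposition}\label{key}
Let $t\in\R$ and $\theta=\sigma_t$. Let $(x_n)$ be a bounded sequence in $M$
such that
\begin{equation}\label{tw}
 x_na-\theta(a)x_n\to0\qquad(a\in M).
\end{equation}
Then for every test projection $z$ there is $\mu\in\C$ with $x_nz\to\mu z$.
\end{proposition}

\begin{proof}
Assume $\|x_n\|\le1$. Exchanging $M_1$ and $M_2$ if necessary, assume $z=z_1$
in case (I), and $\dim M_2\ge3$ in case (II). Put $B=\C$ in case (I) and
$B=\C q+\C q^\perp$ in case (II). Then
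\[
 B\subsetneq M_2,\qquad B\subset N\subset M_1\vee B .
\]
Let $E=E_B$ and $W=M_2\cap\ker E$. The space $W\subset M_2^\circ$ is a nonzero
$\theta$-invariant $B$-bimodule. Each minimal projection $f$ of $B$ satisfies
$fz\neq0$, so $E(z)$ is invertible.

\smallskip\noindent
\emph{Step 0: the first-letter projection.}
Let $R$ be the span of the reduced words beginning in $M_1^\circ$, and let
$F=\C\Om\oplus\ol{R\Om}$. By (F1), the map $a\Om\otimes\xi\mapsto a\xi$
identifies $H_{M_2}\otimes F$ with $H$. Since
$H_{M_2}=B\Om\oplus\ol{W\Om}$, we get
\[
 H=B\Om\oplus K\oplus L,\qquad
 K=\ol{\operatorname{span}}\;W(\C+R)\Om,\qquad
 L=\ol{\operatorname{span}}\;BR\Om .
\]
Let $P$ be the projection onto $K$, that is, onto the words whose first letter
is in $W$. It commutes with $B$, and:
\begin{itemize}
\item[(a)] $P^\perp aP^\perp=E(a)P^\perp$ for $a\in M_2$. In particular,
$wP^\perp=PwP^\perp$ for $w\in W$.
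\item[(b)] $PaP=E(a)P$ for $a\in N$.
\item[(c)] $P$ commutes with $JNJ$, and $L$ is invariant under $JM_2J$.
\end{itemize}
Property (a) holds because $K^\perp=B\Om\otimes F$.

For (b), note that $M_1\vee B$ is $\sigma$-weakly spanned by $B$ and elements
$bmb'$, where $b,b'\in B$ and $m$ is a reduced word beginning and ending in
$M_1^\circ$. For such $m$ we have $mK\subset L$ and $m\Om\in L$, so $PmP=0$ and
$E(m)=0$.

For (c), observe that if $A$ is $\sigma$-invariant and a subspace $X\subset M$
satisfies $XA\subset X$, then $\ol{X\Om}$ is $JAJ$-invariant. Indeed,
$JaJx\Om=xJaJ\Om\in xH_A\subset\ol{X\Om}$ for $a\in A$, $x\in X$. Now
\[
 (\C+R)M_1\subset\C+R,\qquad RM_2\subset R,\qquad WB\subset W .
\]
Hence $K$ is invariant under $JM_1J$ and $JBJ$, and $L$ is invariant under
$JM_2J$.

\smallskip\noindent
\emph{Step 1: $Px_nz\Om\to0$.}
Define a positive operator $S$ on $H_N$ by
\[
 \langle S\xi,\eta\rangle=\lim_n\langle Px_n\xi,Px_n\eta\rangle .
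\]
Both $P$ and $x_n$ commute with $JNJ$, so $S\in N$ by (F2). As $B$ is
finite-dimensional, there is a constant $C$ with $\|E(a)\|\le C\ph(a)$ for all
$a\ge0$. For a projection $g\in N$, property (b) gives
$\|P\theta(g)\|^2=\|P\theta(g)P\|\le C\ph(g)$. Applying \eqref{tw}, with $a=g$,
to the vector $g\Om$, we obtain
\[
 \ph(gSg)=\lim_n\|Px_ng\Om\|^2=\lim_n\|P\theta(g)x_ng\Om\|^2\le C\ph(g)^2 .
\]
If $Sz\ne0$, then $e=1_{[\varepsilon,\infty)}(Sz)\le z$ is nonzero for some
$\varepsilon>0$. Every nonzero projection $g\le e$ in $N$ then satisfies
$\varepsilon\ph(g)\le C\ph(g)^2$, that is, $\ph(g)\ge\varepsilon/C$. This is
impossible because $Nz$ is diffuse. So $Sz=0$, which proves Step 1.

\smallskip\noindent
\emph{Step 2: commuting with one more element.}
Put $y_n=x_nz$ and $b=\lim_nE(y_n)\in B$. Fix a nonzero $w\in W$, and put
$v=\theta(w)\in W$. The vectors $\xi\in H$ with
\[
 \operatorname{dist}\big((y_n-b)\xi,\,L\big)\to0
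\]
form a closed subspace. It is $JM_2J$-invariant by (c), and it contains $\Om$
by Step 1 and the choice of $b$. So it contains $H_{M_2}$, and in particular
$P(y_n-b)w\Om\to0$. Applying $JzJ$, which commutes with $P$, gives
$P(y_n-b)wz\Om\to0$. On the other hand, \eqref{tw} with $a=zw$ gives
$y_nwz-zvy_n\to0$. Therefore
\begin{equation}\label{lim}
 Pzv\,y_n\Om\to Pbw\,z\Om .
\end{equation}

\smallskip\noindent
\emph{Step 3: conclusion.}
By (a) and (b),
\begin{align*}
 P^\perp v^*Pzv P^\perp&=b_1P^\perp, & b_1&:=E(v^*E(z)v),\\
 P^\perp v^*Pbw P^\perp&=b_2P^\perp, & b_2&:=E(v^*bw).
\end{align*}
We have $Py_n\Om\to0$ and $Pz\Om=JzJP\Om=0$. So applying $P^\perp v^*$ to
\eqref{lim} yields
\[
 b_1y_n\Om\to b_2z\Om .
\]
Here $b_1\ne0$, because $E$ is faithful, $E(z)$ is positive and invertible, and
$v\ne0$. Multiplying by a minimal projection $f\in B$ with $fb_1\ne0$, we find
$\mu\in\C$ such that $f(x_n-\mu)z\to0$.

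In case (I), $f=1$ and we are done. In case (II), $\theta$ fixes $N$ pointwise,
so $(x_n)$ asymptotically commutes with $N$. By (F3), $z=fz+ufzu^*$ for some
$u\in N$. Hence
\[
 \lim_n\,(x_n-\mu)z=\lim_n\big(f(x_n-\mu)z+uf(x_n-\mu)zu^*\big)=0 .\qedhere
\]
\end{proof}

\section{The factor $M_c$}

We need one observation about words of maximal length.

\begin{lemma}\label{top}
One can assign an index $i(z)\in\{1,2\}$ to each test projection $z$ so that
the following holds. If $z,z'$ are test projections and $m\ne0$ is a linear
combination of reduced words of a single pattern, beginning with $i(z)$ and
ending with $i(z')$, then $zmz'\ne0$.
\end{lemma}

\begin{proof}
If $z=z_j$, choose $h\in M_jz_j\setminus\C1$ and put $i(z)=3-j$. Otherwise
$z=z(p,q)$; put $h=pq-qp=p^\circ q^\circ-q^\circ p^\circ$ and $i(z)=1$. In both
cases $h=zhz$. Choose $h'$ for $z'$ in the same way. In the decomposition (F1),
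$h\Om$ has a nonzero component $\kappa$ of maximal length whose pattern does
not end with $i(z)$. Likewise $h'\Om$ has a nonzero component $\kappa'$ of
maximal length whose pattern does not begin with $i(z')$. Then $hmh'\Om$ is the
nonzero vector $\kappa\otimes m\Om\otimes\kappa'$ plus terms of smaller length.
So $h(zmz')h'=hmh'\ne0$.
\end{proof}

Fix a test projection $z$, and let $c$ be its central support in $M$. Put
\[
 d=1-c,\qquad M_c=Mc,\qquad M_d=Md .
\]
If $z'$ is any test projection, Proposition~\ref{key} for the constant sequence
$c$ and $t=0$ gives $cz'\in\{0,z'\}$. Lemma~\ref{top} gives $zMz'\ne0$, which
excludes $cz'=0$. Thus
\begin{equation}\label{kill}
 dz'=0\quad\text{for every test projection }z'.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $(x_n)$ represent $x\in M_c'\cap M_c^\omega$. It satisfies \eqref{tw} with
$t=0$, so $(x_n-\mu)z\to0$ for some $\mu\in\C$. Consequently
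$(x_n-\mu)az\to0$ for every $a\in M$. Since $MzH$ is total in $cH$, we get
$x_n\to\mu c$. The ultrapower of $\ph|_{M_c}$ is faithful, so $x=\mu c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
The modular group of $\ph|_{M_c}$ is the restriction of $\sigma$. So the
inclusion $\supset$ in the formula for $T(M_c)$ follows from (F1).

Conversely, suppose $\sigma_t|_{M_c}=\operatorname{Ad}x$ for a unitary $x$ of
$M_c$. The constant sequence $x$ satisfies \eqref{tw}, so $xz=\mu z$ with
$|\mu|=1$. Hence $\sigma_t$ fixes $zMz$ pointwise, that is,
$z(\sigma_t(m)-m)z=0$ for all $m\in M$. Put $i=i(z)$. By Lemma~\ref{top},
$\sigma_t$ fixes $b$ and $bab$ for all $b\in M_i^\circ$ and
$a\in M_{3-i}^\circ$. So the reduced word $b(\sigma_t(a)-a)b$ vanishes, and
taking $b\neq0$ gives $\sigma_t(a)=a$. Thus $\sigma_t$ is the identity on $M_1$
and on $M_2$.

If $M_c$ is semifinite, then $T(M_c)=\R$, so $\sigma$ is trivial and $\ph$ is a
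trace. Since $M_c$ contains the diffuse algebra $Nz$, it is then of type
$\mathrm{II}_1$. Type $\mathrm{III}_0$ is excluded by (1) and (F4).
\end{proof}

\section{The summand $M_d$}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
\emph{Locating $d$.}
Suppose first that $d\ne0$. By \eqref{kill}, $dz_1=dz_2=0$, so both algebras
have blocks. Let $p$ be any projection of maximal weight $\ph(p)$ among all
diagonal matrix units of $M_1$ and $M_2$. It exists because the weights are
summable. Say $p\in M_1$. For each diagonal matrix unit $q$ of $M_2$ we have
$\ph(p^\perp)+\ph(q)\le1$. So \eqref{kill}, applied to $z(p,q)$, and (F3) give
\[
 p^\perp q\,d=(p^\perp\wedge q)\,d=0 .
\]
These $q$ sum to $1-z_2$, hence $d\le p$. As $d$ is central, it lies under
every unitary conjugate of $p$. So no such conjugate is orthogonal to $p$, and
the block containing $p$ is one-dimensional.

It follows that $d=0$ if there is no one-dimensional block. Otherwise let $p$
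be as in the theorem. If $d\neq0$, the previous paragraph shows that $p$ has
maximal weight among all diagonal matrix units, and so $d\le p$. This
inequality also holds if $d=0$. Put
\[
 d'=\bigwedge_{u\in\mathcal U(M_2)}upu^*,
 \qquad\text{so that}\qquad d\le d'\le p .
\]
The projection $d'$ commutes with $M_2$. It also commutes with $M_1$, which
acts by scalars on $pH$. So $d'$ is central. Since $M_c$ is a factor and
$d'\le p\ne1$, we conclude that $d'=d$. In other words,
\begin{equation}\label{range}
 dH=\{\xi\in H: M_2\xi\subset pH\}.
\end{equation}
Moreover $M_1d=\C d$, so $M_d=M_2d$. Since $dz_2=0$, the algebra $M_d$ is the
direct sum of the algebras $Qd$, where $Q$ runs over the blocks of $M_2$. Each
$Qd$ is either zero or a copy of $Q$ with matrix units $de_{jk}$.

\smallskip\noindent
\emph{The matrix units.}
Fix a block $Q$ of $M_2$ and an index $l$. The projection
$r_s=e_{ls}(p\wedge e_{ss})e_{sl}$ has range
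$\{\xi\in e_{ll}H:e_{sl}\xi\in pH\}$. The $e_{sl}$ span a $\sigma$-weakly dense
subspace of $M_2e_{ll}$, so \eqref{range} gives $de_{ll}=\bigwedge_sr_s$. Hence
$de_{jk}=f_{jk}$.

\smallskip\noindent
\emph{The weights.}
Equip $e_{ll}Me_{ll}$ with the state $\psi=\ph/\lambda_l$. We claim that the
subalgebras $A_s=e_{ls}W^*(p,e_{ss})e_{sl}$ are free. Since
$e_{ss}e_{ss}^\circ\in\C e_{ss}$, a dense $*$-subalgebra of $A_s$ is spanned by
$e_{ll}$ and the elements
\[
 e_{ls}\,(p^\circ e_{ss}^\circ)^np^\circ\,e_{sl}\qquad(n\ge0).
\]
For $s\ne s'$ we have $e_{sl}e_{ls'}=e_{ss'}\in M_2^\circ$. So a product of one
or more of the displayed elements, with neighboring indices $s$ distinct, has
the form $e_{lj}me_{kl}$, where $m$ is a reduced word beginning and ending with
$p^\circ$. Since $E_{M_2}(m)=0$, the state $\psi$ vanishes on this product.
This proves the claim.

Put $\alpha=1-\ph(p)$. The element $E_{M_2}(p\wedge e_{ss})$ lies in
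$e_{ss}M_2e_{ss}=\C e_{ss}$. Together with (F3), this gives
\[
 \psi(r_s)=\frac{\ph(p\wedge e_{ss})}{\lambda_s}
 =\Big(1-\frac\alpha{\lambda_s}\Big)_+ .
\]
The projections $r_s\in A_s$ are free. Applying the meet formula of (F3)
repeatedly, and taking a decreasing limit if $Q$ is infinite-dimensional, we
obtain
\[
 \psi(de_{ll})=\Big(1-\sum_s\big(1-\psi(r_s)\big)\Big)_+
 =\Big(1-\sum_s\min\Big\{1,\frac\alpha{\lambda_s}\Big\}\Big)_+
 =(\gamma_Q)_+ .
\]
Now $E_{M_2}(d)$ is central in $M_2$, so on $Q$ it is a scalar, which must be
$(\gamma_Q)_+$. Therefore $\ph(de_{jk})=\delta_{jk}\lambda_j(\gamma_Q)_+$, and
$Qd\ne0$ exactly when $\gamma_Q>0$.

Finally, $\gamma_Q>0$ forces $\lambda_s>\alpha$ for every $s$. Since
$\alpha>0$, only finitely many diagonal matrix units of $M_2$ have weight
greater than $\alpha$. So $M_d$ is finite-dimensional.
\end{proof}

\end{document}
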